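\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{proposition}{section}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbf E}
\newcommand{\sC}{\mathcal C}
\newcommand{\sO}{\mathcal O}
\newcommand{\sS}{\mathcal S}
\newcommand{\Nm}{\mathrm N}
\newcommand{\ab}{{|\cdot|}}
\newcommand{\hPhi}{\hat\Phi}
\newcommand{\pv}{\mathrm{p.v.}\!\int}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
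\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}

\title[Poisson Summation for Symmetric Power Monoids]{On the Poisson Summation Formula for Symmetric Power Monoids over Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Poisson summation formula conjectured by Braverman and Kazhdan on the monoid $\Nm(x)=a^n$, attached to a quaternion algebra over a number field and to the $n$-th symmetric power. The test function need not vanish near the boundary at any place, and every boundary term is carried by a rational point of the monoid. The result is unconditional for all $n$ if the algebra is totally definite, and for $n\le 4$ over every number field, in particular for $GL_2$. In the other cases we deduce it from the expected analytic properties of the symmetric power $L$-functions of cusp forms.
\end{abstract}

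\maketitle

\section*{Introduction}

The program of Braverman and Kazhdan \cite{BK00} rests on one global identity. Given a reductive group $G$ over a global field $F$ and a representation $\rho$ of its $L$-group, the program calls for a monoid $M$ with unit group $G$, a Schwartz space, and a Fourier transform $\Phi\mapsto\hPhi$ which produces the $\gamma$-factors of $\rho$. The Poisson summation conjecture \cite[\S1.5]{BK00} then asks for a linear form $\varepsilon$ on the adelic Schwartz space such that $\varepsilon(\Phi)=\varepsilon(\hPhi)$, and such that $\varepsilon(\Phi)$ is the sum of $\Phi$ over $G(F)$ as soon as one component $\Phi_v$ has compact support in $G(F_v)$. For a matrix algebra $\varepsilon$ is the sum over $M(F)$, and one expects $\varepsilon$ to be carried by $M(F)$ in general.

The local theory is now well advanced. Following Ng\^o \cite{Ngo}, Shahidi and Sokurski \cite{SS} studied the singularities of $M$, with the symmetric powers of $GL_2$ as their main example. They derived multiplicativity of $\gamma$-factors from the assumption that the Fourier and Harish-Chandra transforms commute. Luo and Ng\^o \cite{LN} found the Fourier kernel for $GL_2$, Getz et al.\ \cite{G+} constructed the Fourier transform spectrally, and Hsu and Yao \cite{HY} identified the non-archimedean Schwartz space.

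Less is known globally. L.~Lafforgue \cite{La14,La16} showed that functoriality implies non-linear Poisson formulas, with boundary terms defined by a regularization rather than by points of $M$. For the spaces of the doubling method, which include the symmetric square monoid, the boundary terms are residues of Eisenstein series on a larger group \cite{BK02,GL}. Geometric boundary terms were obtained by Getz and by Hsu \cite{Ge,Hs} for quadrics in an even number of variables, by means of the theta correspondence. We know of no such formula over a number field for any symmetric power beyond the square.

In this paper we prove one. Let $B$ be a quaternion algebra over a number field $F$, possibly split, with reduced norm $\Nm$. The monoid for $\Sym^n$ is $M=\{(x,a):\Nm(x)=a^n\}$. We show that Schwartz functions, which we take to be $K$-finite, extend smoothly to $M\setminus\{0\}$, and that
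\begin{equation}\label{intro}
\sum_{0\ne\gamma\in M(F)}\Phi(\gamma)+\varepsilon_0(\Phi)=\sum_{0\ne\gamma\in M(F)}\hPhi(\gamma)+\varepsilon_0(\hPhi).
\end{equation}
Here $\varepsilon_0$ is an explicit automorphic linear form which, at every place, depends only on the germ of $\Phi$ at the origin. Formula \eqref{intro} holds \emph{for every $n$ if $B$ is totally definite, and for $n\le4$ for every $F$ and $B$} (Theorem \ref{uncond}). In general it follows from the expected properties of $L(s,\Sym^n\tau\otimes\omega)$ for cuspidal $\tau$ (Theorem \ref{main}).

Like Lafforgue, we take the functional equations as input; they come from Kim--Shahidi, Kim and Newton--Thorne \cite{KS1,Kim,NT}. We obtain no new analytic continuation. Our task is to show that the poles met in the spectral expansion assemble into terms which are local on $M$, and this does not follow formally from the functional equations. Three points are involved.

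First, dihedral and polyhedral cusp forms give poles, of arbitrarily large order as $n$ grows. We show that their residues are supported at the origin because the invariants of $\Sym^n$ of an irreducible parameter avoid the rational normal curve (Proposition \ref{git}). Second, the Eisenstein series have poles at zeros of Hecke $L$-functions. These disappear from the one term which has to be moved off the unitary axis, and that term becomes the sum over the matrices of rank one. Third, the trivial representation gives $n$ double poles whose residues have no evident support. We split each of them by a residue calculation in two variables, in which the $L$-factor of the Steinberg representation is needed (Lemma \ref{double}). Our main local tool is the Harish-Chandra transform of \cite{SS}, which we invert near the boundary.

The paper is arranged as follows. Section 1 recalls the case $n=1$. Section 2 describes the monoids and their local factors. Section 3 defines the Schwartz space at all places and proves its smoothness along the boundary and its stability under the Fourier transform. Section 4 treats the zeta integrals of functions which vanish near the singular point. The summation formula is stated and proved in Section 5, and the unconditional cases are collected in Section 6.

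\section{The case of the standard representation}

For $n=1$ the monoid is $B$ and the Schwartz space is that of Schwartz and Bruhat. The classical Poisson formula says that
\[
\Theta_\Phi(g,h)=|\Nm(g^{-1}h)|\sum_{\gamma\in B}\Phi(g^{-1}\gamma h),\qquad g,h\in B^\times(\bA),
\]
satisfies $\Theta_\Phi(g,h)=\Theta_{\hPhi}(h,g)$. The sum has three parts: the invertible elements, the matrices of rank one if $B$ is split, and the origin. Godement and Jacquet \cite{GoJ} integrate this identity against cusp forms, and the last two parts drop out.

For $n\ge2$ the first two parts will keep their form. The origin becomes singular, $\Phi$ has no value there, and the term which replaces $\Phi(0)$ need not be orthogonal to cusp forms.

\section{The general case; monoids and local factors}

\subsection{The monoid for $\Sym^n$}
Fix $n\ge2$ and a quaternion algebra $B$ over a field $F$ of characteristic zero. As in \cite[\S2.1]{SS}, put
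\[
M=\{(x,a)\in B\times\bG_a:\Nm(x)=a^n\},\qquad \nu(x,a)=a,\qquad G=\{\nu\ne0\}.
\]
Let $G^1=\ker\nu$ and let $Z$ be the center of $G$. If $n=2m+1$, the map $(x,a)\mapsto a^{-m}x$ identifies $G$ with $B^\times$. If $n=2m$, the map $(x,a)\mapsto(a^{-m}x,a)$ identifies it with $G^1\times\bG_m$. The morphism $\nu$ is smooth on $M\setminus\{0\}$. The complement of $G(F)$ in $M(F)$ consists of $0$ and, if $B$ is split, of the matrices of rank one, with $a=0$.

Until the end of Section 4, $F$ is a local field with a fixed non-trivial additive character, and we write $G$ for $G(F)$, and so on. The measure of the gauge form $dx\,da/d(\Nm(x)-a^n)$ on $M\setminus\{0\}$ is a constant multiple of $|\nu|^{n+1}dg$.

\subsection{Local factors}
An irreducible representation $\pi$ of $G$ occurs in the restriction of an irreducible representation $\tau\otimes\omega$ of $B^\times\times F^\times$. If $\sigma$ is the Langlands parameter of $\tau$, then $\Sym^n\sigma\otimes\omega$ depends only on $\pi$. We write $L(\pi)$, $\epsilon(\pi)$ and $\gamma(\pi)$ for its factors at $s=0$, and we absorb $s$ by putting $\pi_s=\pi\otimes|\nu|^s$. With $\pi^*=\tilde\pi\otimes|\nu|$ we have
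\[
\gamma(\pi)=\epsilon(\pi)L(\pi^*)/L(\pi).
\]
The same conventions apply to quasi-characters $\eta$ of $F^\times$, and $\re\eta$ is defined by $|\eta|=\ab^{\re\eta}$.

Let $K$ be the standard maximal compact subgroup of $G$, and $K^1=K\cap G^1$. Suppose for the rest of this section that $B$ is split. The diagonal torus consists of the points $(\diag(t,a^n/t),a)$, and we write its quasi-characters as $\chi=(\eta,\omega):(t,a)\mapsto\eta(t)\omega(a)$. The principal series $I(\chi)$ is the restriction of $\Ind(\eta,1)\otimes\omega$. We realize it on functions on $K^1$ and pair it with $I(\chi^{-1})$ by the probability measure on $K^1$. Put
\[
\theta_i=\omega\eta^i\quad(0\le i\le n),\qquad L(\chi)=\prod_{i=0}^nL(\theta_i),\qquad\gamma(\chi)=\prod_{i=0}^n\gamma(\theta_i).
\]
The Weyl conjugate of $\chi$ is $w\chi=(\eta^{-1},\omega\eta^n)$, and $\chi^*=(\eta^{-1},\omega^{-1}\ab)$.

We recall some facts from \cite[\S\S3, 5, 6]{JL} and \cite{GJ79}. Call $\eta$ \emph{special} if $\re\eta>0$ and $\Ind(\eta,1)$ is reducible on $GL_2$. This means that $\eta=\ab$ for non-archimedean $F$, that $\eta=x^m\sgn$ for $F=\bR$, and that $\eta=z^p\bar z^q$ for $F=\bC$, with integers $m,p,q\ge1$. In this case let $D(\chi)\subset I(\chi)$ be the restriction of the infinite-dimensional irreducible subrepresentation. It is essentially square integrable unless $F=\bC$, where it comes from $\Ind(z^p,\bar z^q)\otimes\omega$.

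Let $A(\chi):I(\chi)\to I(w\chi)$ be the standard intertwining operator, and
\[
A^\natural(\chi)=L(\eta\ab)L(\eta)^{-1}A(\chi).
\]
As an operator on functions on $K^1$ it does not depend on $\omega$, and it is rational in $\eta$ on each $K^1$-type. For $\re\eta\ge0$ it is holomorphic, and its inverse has only simple poles, at the special $\eta$. The residue of the inverse has image $D(\chi)$ and kills the finite-dimensional subrepresentation of $I(w\chi)$.

The first lemma is multiplicativity for our $\gamma$-factors. It is well known in the non-archimedean case.

\begin{lemma}\label{mult}
If $\pi$ is an irreducible subquotient of $I(\chi)$, then $\gamma(\pi)=\gamma(\chi)$. If $F=\bR$, $n$ is odd and $\eta=x^m\sgn$ for some integer $m$, then $\gamma(\eta,\omega\sgn)=\gamma(\eta,\omega)$.
\end{lemma}

\begin{proof}
For the first assertion we need only consider $D(\chi)$. For non-archimedean $F$, a $\gamma$-factor does not depend on the monodromy operator. For archimedean $F$ we may use the standard additive character, since the two parameters have the same determinant. If $F=\bC$, then
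\[
\gamma(z^p\bar z^q)=(\sqrt{-1})^{p-q}(2\pi)^{p+q-1}\,\Gamma(1-q)/\Gamma(p),
\]
and passing from $\chi$ to $D(\chi)$ only permutes the exponents of $\bar z$ among the $\theta_i$.

Let $F=\bR$ and let $s_i$ be the exponent of $\theta_i$. The parameter attached to $D(\chi)$ is the sum of the $\Ind(z^{s_i}\bar z^{s_{n-i}})$ for $i<n/2$ and, if $n$ is even, of $\theta_{n/2}\sgn^{n/2}$. If $\alpha,\beta$ have exponents $p,q$ and $\alpha/\beta=x^{p-q}\sgn$, then $\gamma(\Ind(z^p\bar z^q))=\gamma(\alpha)\gamma(\beta)$ \cite[\S5]{JL}. For odd $n$ this applies to $(\theta_i,\theta_{n-i})$ and to its twist by $\sgn$, which gives both assertions.

For even $n$ it applies to $(\theta_i\sgn,\theta_{n-i})$. Put $r(\theta)=\gamma(\theta\sgn)/\gamma(\theta)$. Then $r(\theta x)=r(\theta)$ and $r(\theta\sgn)=r(\theta)^{-1}$, so $r(\theta_i)r(\theta_{i+1})=1$. The quotient $\gamma(D(\chi))/\gamma(\chi)$ is the product of the $r(\theta_i)$ over an even number of consecutive indices, and is therefore $1$.
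\end{proof}

\begin{lemma}\label{steinberg}
Let $\eta$ be special, and consider $L(D(\chi))/L(\chi)$ as a function of $\omega$. It vanishes at $\omega=1$. If $\eta=\ab$, it is entire and vanishes at $\omega=\ab^{-i}$ for $0\le i<n$.
\end{lemma}

\begin{proof}
At $\omega=1$ the factor $L(\chi)$ has a pole and $L(D(\chi))$ does not. Indeed, for $F\ne\bC$ the representation $D(\chi)$ is a tempered one twisted by a positive power of $|\nu|$, and for $F=\bC$ its $L$-factor is $\prod_i\Gamma_\bC(\max(ip,(n-i)q))$.

Let $\eta=\ab$ and $\lambda=\omega\ab^{n/2}$. For every $F$, the representation $D=D(\chi)$ is then the twist by $\lambda\circ\nu$ of a tempered one. So $L(D)$ is finite for $\re\lambda>0$ and $L(D^*)$ is finite for $\re\lambda<1$. By Lemma \ref{mult}, $L(D)/L(\chi)$ and $L(D^*)/L(\chi^*)$ differ by a unit, so both are entire. At $\omega=\ab^{-i}$ with $0\le i<n$ we have $\theta_i=1$ and $\theta_{i+1}=\ab$. Thus both denominators have a pole, while at least one numerator is finite.
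\end{proof}

\section{Schwartz functions and the Harish-Chandra transform}

\subsection{The Schwartz space}
With the shift used in \cite{SS}, the zeta integral of a function $\Phi$ on $G$ is the operator
\[
Z(\Phi,\pi)=\int_G\Phi(g)|\nu(g)|^{n/2}\pi(g)\,dg,\qquad Z^\natural(\Phi,\pi)=Z(\Phi,\pi)/L(\pi).
\]
For $\pi=I(\chi)$ we write $Z(\Phi,\chi)$ and $Z^\natural(\Phi,\chi)=Z(\Phi,\chi)/L(\chi)$. We say that $\pi$ is \emph{on the axis} if $\pi_{-1/2}$ is tempered. Let $\sC(G)$ be the Harish-Chandra Schwartz space.

\begin{definition}\label{schwartz}
$\sS(M)$ is the space of left and right $K$-finite functions $\Phi$ on $G$ with the following properties.
\begin{enumerate}
\item[(S1)] $|\nu|^{(n+1)/2}\Phi\in\sC(G)$, so that $Z(\Phi,\pi)$ is defined on the axis.
\item[(S2)] The restriction of $\Phi$ to each fiber of $\nu$ is a Schwartz--Bruhat function.
\item[(S3)] On the family of twists of any square integrable representation, and on the family of all $I(\chi)$ if $B$ is split, $Z^\natural(\Phi,\cdot)$ extends to an entire function. For non-archimedean $F$ this function is a Laurent polynomial. For archimedean $F$, in each vertical strip $Z(\Phi,\cdot)$ becomes rapidly decreasing after multiplication by a product of affine linear forms.
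\end{enumerate}
\end{definition}

By Cauchy's estimates, the linear forms which do not define actual poles may be omitted. For non-archimedean $F$, $\sS(M)$ is the space of \cite[Theorem 1.2]{HY}, up to a power of $|\nu|$. It contains the $K$-finite functions in $C_c^\infty(G)$.

On the axis $\gamma(\pi)$ has absolute value $1$ and derivatives of polynomial growth. By the Plancherel theorem for $\sC(G)$, there is therefore a unique $\hPhi$ satisfying (S1) with
\begin{equation}\label{fe}
{}^tZ(\hPhi,\pi^*)=\gamma(\pi)Z(\Phi,\pi)
\end{equation}
on the axis. This is the Fourier transform of \cite{G+}. Its square is translation by the central element $((-1)^{n(n+1)/2},(-1)^{n+1})$, which acts on $\pi$ by $\gamma(\pi)\gamma(\pi^*)$.

If $\pi$ is on the axis, $L(\pi_s)$ has no pole for $\re s\ge0$. Shifting $s$ in the Plancherel inversion formula gives
\begin{equation}\label{growth}
|\nu|^{c}\,\Phi\in\sC(G)\qquad\text{for all }c\ge(n+1)/2 .
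\end{equation}
For non-archimedean $F$ it also shows that $\Phi$ vanishes where $|\nu|$ is large.

\subsection{The Harish-Chandra transform}
Let $B$ be split. For $k,k'\in K^1$ put
\[
H\Phi(k,k';t,a)=\int_F\Phi\Bigl(k^{-1}\begin{pmatrix}t&b\\0&a^n/t\end{pmatrix}k',\,a\Bigr)\,db .
\]
This is the $\rho$-Harish-Chandra transform of \cite[\S5.2]{SS}, applied to translates of $\Phi$. Normalize $dg$ by the Iwasawa decomposition. The square root of the modulus character is $|t||a|^{-n/2}$, so $Z(\Phi,\chi)$ is the integral operator on $K^1$ with kernel
\begin{equation}\label{kernel}
\int_{F^\times}\!\int_{F^\times}H\Phi(k,k';t,a)\,\eta(t)\omega(a)\,d^\times t\,d^\times a .
\end{equation}
Let $c_F\neq0$ be the constant such that $L(\omega)^{-1}\int\phi(a)\omega(a)\,d^\times a$ takes the value $c_F\phi(0)$ at $\omega=1$, for every Schwartz--Bruhat function $\phi$ on $F$.

\begin{lemma}\label{toric}
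Let $\Phi\in\sS(M)$ and $c>0$. On $|t|\ge c$, the function $H\Phi$ agrees with a Schwartz--Bruhat function of $(t,a)\in F^2$. The function $H\Phi(k,k';t,0)$ and its derivatives grow at most polynomially as $t\to0$. For large $\re\eta$, its Mellin transform is the kernel of $c_F^{-1}L(\omega)^{-1}Z(\Phi,\chi)$ at $\omega=1$.
\end{lemma}

\begin{proof}
Invert \eqref{kernel} and move $\eta$ to $\re\eta=C$, with $C$ large. For $\re\omega>-C$ the only poles are those of $L(\omega)$. For archimedean $F$ the residues at these poles form a Taylor polynomial in $a$, and the remainder vanishes at $a=0$ to an order which grows with $C$. All terms and their derivatives carry a factor $O(|t|^{-C})$. Moving $\omega$ to the right gives rapid decay in $a$. The constant term of the Taylor polynomial gives the last two assertions.

For non-archimedean $F$, with uniformizer $\varpi$, expand $Z(\Phi,\chi)$ in powers of $\eta(\varpi)$. Only finitely many negative powers occur, and each coefficient is $L(\omega)$ times a Laurent polynomial. This proves the lemma in that case.
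\end{proof}

We now invert $H$ near the boundary, where it degenerates to the Radon transform of the plane. Inversion from the outside inwards, one $K$-type at a time, goes back to Cormack \cite{Co}; see \cite{Wa} for general local fields. We need it uniformly in $a$.

\begin{proposition}\label{smooth}
Let $\Phi\in\sS(M)$. Outside any neighborhood of the origin, $\Phi$ is the restriction of a Schwartz--Bruhat function on $B\times F$. In particular $\Phi$ extends smoothly to $M\setminus\{0\}$. On the matrices of rank one, this extension and its derivatives grow at most polynomially at the origin.
\end{proposition}

\begin{proof}
For $\delta>0$ the part of $G$ where $|a|^n\ge\delta\|x\|^2$ is compact modulo $Z$, and there the assertion follows from \eqref{growth}. So we may assume that $B$ is split and work in the cone $|a|^n\le\delta\|x\|^2$, with $\delta$ small.

\smallskip\noindent\emph{The non-archimedean case.} Let $\Phi$ be bi-invariant under the congruence subgroup $K^1_m\subset K^1$, $m\ge1$. Two matrices with the same determinant and with $\|x-y\|\le|\varpi|^m\|x\|$ lie in the same double coset of $K^1_m$. To see this, use $K^1\times K^1$ to make $x_{11}$ the largest entry, and compare the factorizations of $x$ and $y$ into lower unipotent, diagonal and upper unipotent matrices.

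Take $\delta=|\varpi|^m$. If $y$ has rank one and $|a|^n\le\delta\|y\|^2$, put $f_a(y)=\Phi(x,a)$ for any $x$ with $\det x=a^n$ and $\|x-y\|\le\delta\|y\|$. Put $f_a(y)=0$ for the other $y$ of rank one. Then $f_a$ is well defined, is bi-invariant under $K^1_m$, and has bounded support by (S2). For $|a|^n\le\delta|t|^2$,
\[
H\Phi(k,k';t,a)=Rf_a(k,k';t):=\int_Ff_a\Bigl(k^{-1}\begin{pmatrix}t&b\\0&0\end{pmatrix}k'\Bigr)db .
\]
For any bi-invariant $f$ of bounded support, the Mellin transforms of $f$ and $Rf$ along the scalars are Laurent series in $\eta(\varpi)$ with values in a fixed finite-dimensional space. On them $R$ acts by the standard intertwining operator (see \eqref{radon} below), which is an invertible matrix of rational functions. Comparing lowest terms, we find $C$, depending only on $m$, with this property: if $Rf=0$ for $|t|\ge c$, then $f=0$ for $\|y\|\ge Cc$.

Apply this to $f_a$, and to $f_a-f_{a'}$ for small $a$ and $a'$. By Lemma \ref{toric}, the support of $\Phi$ is bounded, and on $\|y\|\ge Cc$ the function $f_a$ is independent of $a$ for small $a$. The Mellin transform of the limit is rational, which gives the polynomial growth.

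\smallskip\noindent\emph{The archimedean case.} Here $|\cdot|$ denotes the ordinary absolute value, $d=[F:\bR]$, and $r=\sum|x_{ij}|^2$. The orbits of $K^1\times K^1$ on matrices are the level sets of $(r,\det)$. Those with $2|\det|<r$ are represented by $\diag(t,t')$ with $t>|t'|$, and these points all have the same stabilizer, also when $t'=0$.

Consider the finitely many $K^1\times K^1$-types of $\Phi$. Choose polynomials $p_j$ in the real coordinates of $x$, of these types and homogeneous of degrees $d_j$, which restrict to a basis of the functions of these types on the orbit of $\diag(1,0)$. By continuity they restrict to a basis on every orbit with $|\det|\le\delta r$, if $\delta$ is small. In that cone we can write
\[
\Phi(x,a)=\sum_jp_j(x)f_j(r,a),\qquad H\Phi(k,k';t,a)=\sum_ip_i(y)h_i(r(y),a),
\]
where $y=k^{-1}\diag(t,a^n/t)k'$ and $t>|a|^{n/2}$. For $a\ne0$ the $f_j$ and their derivatives decrease rapidly in $r$, by (S2). By Lemma \ref{toric}, the $h_i$ are smooth through $a=0$ and all their derivatives decrease rapidly.

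On the line $y+bk^{-1}e_{12}k'$ we have $r=r(y)+|b|^2$. The average of $p_j$ on this line over the rotations of $b$ has the form $\sum_{m=0}^{m_0}q_{jm}(y)|b|^{2m}$, with $m_0\ge1$ and $q_{j0}=p_j$. By equivariance and homogeneity,
\[
q_{jm}=\sum_ip_i\,r^{(d_j-d_i)/2-m}\,c_{ijm}(\det/r)
\]
with smooth functions $c_{ijm}$. Let $I^\beta f(r)=\Gamma(\beta)^{-1}\int_0^\infty f(r+u)u^{\beta-1}du$, with $I^0$ the identity, and put $u_j=I^{m_0+d/2}f_j$. Integrating over $b$ gives
\[
h_i=\sum_{j,m}c_m\,r^{(d_j-d_i)/2-m}\,c_{ijm}(a^n/r)\,(-\partial_r)^{m_0-m}u_j
\]
with constants $c_m>0$. The term of highest order is $c_0(-\partial_r)^{m_0}u_i$. So the vector $U=(r^{d_j/2+l}\partial_r^lu_j)_{j,\,0\le l<m_0}$ satisfies a system
\[
r\,\partial_rU=C(a^n/r)\,U+V(r,a).
\]
Here $C$ is a smooth matrix on the closed disc of radius $\delta$, and $V$ has the properties stated for the $h_i$.

Let $\Omega(r,r',a)$ be the fundamental matrix with $\Omega(r',r',a)=1$. It is smooth through $a=0$. By Gronwall's inequality, it and its derivatives grow at most polynomially in $r'$ for $r'\ge r\ge c$. For $a\ne0$ the vector $U$ decreases rapidly, and hence
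\begin{equation}\label{volterra}
U(r,a)=-\int_r^\infty\Omega(r,r',a)V(r',a)\,\frac{dr'}{r'} .
\end{equation}
The right side is smooth through $a=0$, and all its derivatives decrease rapidly. The same is then true of $f_j=(-\partial_r)^{m_0+1}I^{1-d/2}u_j$. For $a=0$ the matrix $C$ is constant, so \eqref{volterra} and Lemma \ref{toric} give polynomial growth as $r\to0$.
\end{proof}

By Proposition \ref{smooth} and \eqref{growth}, $|\nu|^c\Phi$ and its invariant derivatives decay as fast as any given power of a norm on $G$, once $c$ is large. So $Z(\Phi,\pi_s)$ converges absolutely for large $\re s$, for every $\pi$ of finite length. In particular the continued operators $Z(\Phi,\chi)$ respect subquotients and intertwining maps.

\subsection{The Fourier transform}
For non-archimedean $F$ the next result is contained in \cite{HY}.

\begin{proposition}\label{stable}
If $\Phi\in\sS(M)$, then $\hPhi\in\sS(M)$.
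\end{proposition}

\begin{proof}
Property (S3) follows from \eqref{fe} and Stirling's formula. For (S2) we may assume that $B$ is split. The function $\Psi(g)=\hPhi(g^{-1})|\nu(g)|^{-n/2-1}$ acts on a representation $\pi$ on the axis by $\gamma(\pi)Z(\Phi,\pi)$. Fix a fiber $G^1g_0$. For archimedean $F$ take $g_0\in ZK$, and take $g_0\in Z$ if possible. We must show that $f(g)=\Psi(gg_0)$, which lies in $\sC(G^1)$, is a Schwartz--Bruhat function. Put
\[
\Upsilon(\eta)=\int_{\re\omega=-c}\gamma(\chi)\,Z(\Phi,\chi)\,I(\chi,g_0)^{-1}\,d\omega ,
\]
with $c$ large in terms of $\re\eta$. Since $\gamma(\chi)Z=\epsilon(\chi)L(\chi^*)Z^\natural$, this does not depend on $c$. It is a Laurent polynomial for non-archimedean $F$, and is otherwise entire and rapidly decreasing in vertical strips. It commutes with the standard intertwining operators, because $\gamma(w\chi)=\gamma(\chi)$.

For unitary $\eta$ we may move the contour to the axis, and Fourier inversion on $F^\times$ shows that $\Upsilon(\eta)$ is the action of $f$. If $\eta$ is special and $F\ne\bC$, the same argument and Lemma \ref{mult} show that $\Upsilon(\eta)$ restricts to the action of $f$ on $D(\chi)$. It is thus enough to find a Schwartz--Bruhat function on $G^1$ which acts on the principal series by $\Upsilon$. By the Plancherel theorem it will differ from $f$ by a finite sum of supercuspidal coefficients. For non-archimedean $F$ such a function exists by the matrix Paley--Wiener theorem \cite{He}.

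Let $F$ be archimedean. The Paley--Wiener theorem for $SL_2(F)$, in the explicit form of \cite{OP}, says the following. A $K^1$-finite entire family of operators which satisfies the Paley--Wiener estimates, preserves subrepresentations, and commutes with the intertwining maps between principal series, comes from $C_c^\infty(G^1)$.

The family $\Upsilon$ has the last two properties. If $G=ZG^1$, this follows from the first part of Lemma \ref{mult}. Otherwise $F=\bR$, $n$ is odd, and it remains to consider the reducible case $\eta=x^m\sgn$. There $\gamma(\chi)$ is unchanged by $\omega\mapsto\omega\sgn$, and summing over these two characters restricts the zeta integral to $ZG^1g_0$. So $\Upsilon(\eta)$ respects the $G^1$-subrepresentations and $G^1$-maps in this case too.

Let $h(k,k';t)$ be the inverse Mellin transform of the kernel of $\Upsilon$. It decreases rapidly as $|t|\to\infty$. Formula \eqref{volterra} with $a=1$, followed by a cutoff, produces a $K^1$-finite Schwartz function $f_1$ on $G^1$ with $Hf_1=h$ for large $|t|$. Subtract the action of $f_1$ from $\Upsilon$. The difference satisfies the Paley--Wiener estimates for $\re\eta\ge0$. Conjugating by the rational operator $A^\natural$ gives them for $\re\eta\le0$. So the difference comes from $C_c^\infty(G^1)$.
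\end{proof}

Equation \eqref{fe} now holds, as an identity of meromorphic functions, for all $I(\chi)$ and their subquotients.

If $F$ is non-archimedean and $B$ is split, $\sS(M)$ contains the \emph{basic function} $\Phi^0$, for which $Z^\natural(\Phi^0,\chi)$ is the projection on the $K$-fixed vectors. It is non-negative, is supported in $M(\sO)$, and is its own Fourier transform for an unramified additive character \cite{Li,HY}. With the standard measures, \eqref{kernel} gives $H\Phi^0(1,1;1,a)=1$ for $a\in\sO$. Hence $\Phi^0(x,a)=1$ if $(x,a)$ is integral and $x\not\equiv0\pmod\varpi$.

\subsection{Boundary values}
Let $B$ be split and put
\[
Y(\Phi,\chi)=Z^\natural(\Phi,\chi)A^\natural(\chi)^{-1}\ \in\ I(\chi)\otimes I((w\chi)^{-1}).
\]
For large $\re\eta$ define
\begin{equation}\label{beta}
\beta_\eta(g,h)=|\nu(g^{-1}h)|^{n/2}\int_{F^\times}\Phi(g^{-1}\,te_{12}\,h)\,\eta(t)|t|\,d^\times t ,
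\end{equation}
where $te_{12}$ stands for the point $(te_{12},0)$ of $M$. A change of variables shows that $\beta_\eta\in I(\chi)\otimes I((w\chi)^{-1})$ for $\chi=(\eta,1)$. Since
\[
te_{12}\begin{pmatrix}0&-1\\1&0\end{pmatrix}\begin{pmatrix}1&b\\0&1\end{pmatrix}=\begin{pmatrix}t&tb\\0&0\end{pmatrix},
\]
applying the intertwining operator in the second variable gives
\begin{equation}\label{radon}
(1\otimes A)\beta_\eta(k,k')=\int_{F^\times}H\Phi(k,k';t,0)\,\eta(t)\,d^\times t .
\end{equation}
The transpose of a standard intertwining operator is again one, up to sign. So Lemma \ref{toric} yields
\begin{equation}\label{betaY}
\beta_\eta=\pm c_F^{-1}L(\eta\ab)\prod_{i=2}^nL(\eta^i)\cdot Y(\Phi,(\eta,1)).
\end{equation}

\begin{lemma}\label{Y}
{\rm(a)} $Y(\Phi,(\eta,1))$ is holomorphic for $\re\eta\ge0$.

{\rm(b)} Let $0\le i<n$, and define coordinates by $\theta_i=\ab^u$, $\eta=\ab^{1+e}$. Near $u=e=0$,
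\[
Y(\Phi,\chi)=Y'(u,e)+\frac ue\,Y''(u),
\]
where $Y'$ and $Y''$ are holomorphic and $Y''$ has mean zero on $K^1$ in each variable.
\end{lemma}

\begin{proof}
For $\re\eta\ge0$ the only poles of $Y$ are simple ones along the special $\eta$. The residue of $A^\natural(\chi)^{-1}$ has image $D(\chi)$, on which $Z^\natural(\Phi,\chi)$ acts by
\[
\frac{L(D(\chi))}{L(\chi)}\,Z^\natural(\Phi,D(\chi)).
\]
By (S3) and Lemma \ref{steinberg}, the residue of $Y$ vanishes at $\omega=1$, which gives (a). In (b) it is divisible by $u$; call it $uY''$. Its image lies in $D(\chi)$, which is the space of functions of mean zero, and it kills the constants.
\end{proof}

\section{Integration away from the singular point}

In this section $\Phi\in\sS(M)$ \emph{vanishes near the origin}. By Proposition \ref{smooth}, it is the restriction of a Schwartz--Bruhat function on $B\times F$.

\begin{lemma}\label{away}
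{\rm(a)} Let $B$ be split. Then $Z(\Phi,\chi)/L(\theta_0)L(\theta_n)$ is entire. In particular, $Z^\natural(\Phi,\chi)=0$ whenever $\theta_i=1$ for some $0<i<n$. If $\chi$ is unitary and $\eta\ne1$, then $Z(\Phi,I(\chi)_s)$ has at most a simple pole at $s=0$.

{\rm(b)} Let $B$ be arbitrary, $\chi=(\ab,\omega)$ and $\lambda=\omega\ab^{n/2}$. Then $Z(\Phi,\lambda\circ\nu)/L(\chi)$ vanishes at $\omega=\ab^{-n}$.
\end{lemma}

\begin{proof}
(a) For fixed $k,k'$ we have $H\Phi=\phi(t,a^n/t,a)$, with a Schwartz--Bruhat function $\phi$ on $F^3$. Substitute $t=\xi z^n$ and $a=yz$ in \eqref{kernel}, where $\xi$ runs over representatives of $F^\times/F^{\times n}$. We obtain a constant multiple of
\[
\sum_\xi\eta(\xi)\iint\phi(\xi z^n,\xi^{-1}y^n,yz)\,\theta_0(y)\theta_n(z)\,d^\times y\,d^\times z .
\]
These are Tate integrals, which proves the first assertion. For unitary $\chi$, a double pole at $s=0$ requires $\theta_0=\theta_n=1$. Then $\eta^n=1$, and the leading coefficient is a multiple of $\phi(0)\sum_\xi\eta(\xi)$, which is zero if $\eta\ne1$.

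(b) Since $\nu$ is smooth on the support of $\Phi$, the push-forward of $\Phi|\nu|^{n+1}dg$ under $\nu$ is $\phi(a)\,da$ with a Schwartz--Bruhat function $\phi$ on $F$. So $Z(\Phi,\lambda\circ\nu)$ is a Tate integral for $\omega=\theta_0$, while $L(\chi)$ contains the further factor $L(\theta_n)$.
\end{proof}

\begin{proposition}\label{git}
Let $\pi$ occur in $\tau\otimes\omega$, where $\omega$ is unitary and the parameter $\sigma$ of $\tau$ is a unitary representation of the Weil group on $\bC^2$. Let $V_0$ be a space of invariant vectors of $\Sym^n\sigma\otimes\omega$ which contains no power $v^n$ with $0\ne v\in\bC^2$. Then $Z^\natural(\Phi,\pi_s)$ vanishes at $s=0$ to order at least $\dim V_0$.
\end{proposition}

\begin{proof}
Let $d$ be the dimension of the space of all invariants. It is the order of the pole of $L(\pi_s)$ at $0$. Let $p\ge0$ be the order of the pole of $Z(\Phi,\pi_s)$. We must show that $\dim V_0\le d-p$.

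If $\sigma$ is irreducible, then $p=0$. This is clear if the coefficients of $\pi$ have compact support modulo $Z$. Otherwise $\tau$ is a discrete series of $GL_2(\bR)$, and its $K$-finite coefficients are $O(|\det x|/\|x\|^2)$. With respect to the gauge measure the integrand is then $O(|\Phi|\,|a|^{\re s+n/2-1})$, so the integral converges for $\re s>-n/2$.

If $\sigma$ is reducible, then $B$ is split and $\pi\subset I(\chi)$ with $\chi$ unitary. By Lemma \ref{away}(a), $p\le2$. If $p=1$, then $\theta_0=1$ or $\theta_n=1$. So some $v^n\neq0$ is invariant, and $\dim V_0\le d-1$. If $p=2$, then $\eta=\omega=1$ and $d=n+1$. The powers $v^n$ form a curve in $\mathbb P^n$, which meets every hyperplane. Hence $\dim V_0\le n-1=d-2$.
\end{proof}

\section{Poisson summation}

\subsection{The formula}
Now let $F$ be a number field, with a fixed non-trivial character of $\bA/F$. Let $\sS(M(\bA))$ be the restricted tensor product of the $\sS(M(F_v))$ with respect to the basic functions. It is stable under $\Phi\mapsto\hPhi$. If $\gamma\in M(F)$ is non-zero, almost all factors of $\Phi(g^{-1}\gamma h)$ equal $1$, so this value is defined. We write $\Lambda$ for complete $L$-functions.

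By a \emph{kernel} we mean a linear map $X$ from $\sS(M(\bA))$ to smooth functions on $(G(F)\backslash G(\bA))^2$ which commutes with the two-sided action of the Hecke algebra, the action on $\sS(M(\bA))$ being the unitary one. Put
\[
\hat X(\Phi)(g,h)=X(\hPhi)(h,g).
\]
The square of the Fourier transform is translation by an element of $Z(F)$, so this is an involution on kernels. We call $X$ \emph{self-dual} if $\hat X=X$. We say that $X$ is \emph{supported at the origin} if, for every place $v$, it vanishes on all tensors $\Phi_v\otimes\Phi^v$ such that $\Phi_v$ vanishes near $0$.

\begin{definition}\label{hyp}
Condition $\mathrm L(B,n)$ is the following. Let $\tau$ be the cuspidal representation of $GL_2(\bA)$ which corresponds to an infinite-dimensional unitary cuspidal representation of $B^\times(\bA)$, and let $\omega$ be a unitary Hecke character. Then $\Lambda(s,\Sym^n\tau\otimes\omega)$ is meromorphic of finite order and satisfies its functional equation. If it is not entire, then $\tau$ corresponds at all places to an irreducible representation $\sigma$ of the Weil group $W_F$, and the poles, with multiplicity, are among those of the product of the Hecke $L$-functions of the one-dimensional constituents of $\Sym^n\sigma\otimes\omega$.
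\end{definition}

The conjectures of Langlands predict this for all $B$ and $n$. The known cases are listed in Section 6.

\begin{theorem}\label{main}
Assume $\mathrm L(B,n)$. There is a kernel $\varepsilon_0$, supported at the origin, such that for every $\Phi\in\sS(M(\bA))$ the function
\[
\Theta_\Phi(g,h)=|\nu(g^{-1}h)|^{(n+1)/2}\sum_{0\ne\gamma\in M(F)}\Phi(g^{-1}\gamma h)+\varepsilon_0(\Phi)(g,h)
\]
satisfies
\[
\Theta_\Phi(g,h)=\Theta_{\hPhi}(h,g).
\]
The sum converges absolutely, and $\varepsilon_0$ is given by \eqref{eps} below.
\end{theorem}

Write the first term of $\Theta_\Phi$ as $\Sigma+\Sigma_1$, where $\Sigma$ is the sum over $G(F)$ and $\Sigma_1$ is the sum over the matrices of rank one. For kernels, write $X\equiv X'$ if $X-X'$ is self-dual. Then $\hat X\equiv-X$ for every $X$. We have to show that $\Sigma+\Sigma_1$ is congruent to a kernel supported at the origin. This takes the rest of the section.

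\subsection{The spectral expansion}
Give $\bA/F$, $\bA^1/F^\times$ and $K^1$ volume $1$, where $\bA^1$ is the group of ideles of norm one. For a function of a Hecke quasi-character, residues are taken in the coordinate $s$ of $\eta\ab^s$. The symbol $\int_{(c)}$ means integration against $ds/2\pi\sqrt{-1}$ over $\re\eta=c$, summed over the connected components.

Let $\pi$ be a cuspidal representation of $G(\bA)$, not necessarily unitary, or a character. With dual bases $\{\varphi\}$ and $\{\varphi^\vee\}$ of $\pi$ and $\tilde\pi$, put
\[
J(\pi)(\Phi)(g,h)=|\nu(g^{-1}h)|^{1/2}\sum_\varphi(Z(\Phi,\pi)\varphi)(g)\,\varphi^\vee(h).
\]
We write $J(\lambda)$ for $J(\lambda\circ\nu)$, with $\varphi=\lambda\circ\nu$ and $\varphi^\vee=\varphi^{-1}$.

Suppose that $B$ is split. The Eisenstein series $E(\varphi,\chi)$ are restrictions of those of $GL_2\times GL_1$, and we recall their properties from \cite{GJ79}. For $\re\eta\ge0$ they are holomorphic except for a simple pole along $\eta=\ab$. The residue is
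\begin{equation}\label{resE}
\kappa\,(\lambda\circ\nu)\int_{K^1}\varphi(k)\,dk,\qquad\lambda=\omega\ab^{n/2},
\end{equation}
with a constant $\kappa>0$, and $A(\chi)\varphi$ has the same residue. They vanish at $\eta=1$. For a tensor in a product of two principal series, let $\bE$ denote the Eisenstein series in both variables $(g,h)$, multiplied by $|\nu(g^{-1}h)|^{1/2}$. Regard $Z(\Phi,\chi)$ as an element of $I(\chi)\otimes I(\chi^{-1})$ and put $J(\chi)(\Phi)=\bE(Z(\Phi,\chi))$. The functional equation of $E$ gives $J(w\chi)=J(\chi)$ and, for factorizable $\Phi$,
\begin{equation}\label{JY}
J(\chi)(\Phi)=\frac{\Lambda(\eta\ab)}{\Lambda(\eta)}\prod_{i=0}^n\Lambda(\theta_i)\cdot\bE\Bigl(\bigotimes_vY(\Phi_v,\chi_v)\Bigr).
\end{equation}

By \eqref{fe}, Lemma \ref{mult} and the global functional equations,
\begin{equation}\label{dual}
\hat J(\pi^*)=J(\pi),\qquad\hat J(\lambda^{-1}\ab)=J(\lambda),\qquad\hat J(\chi^*)=J(\chi).
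\end{equation}

Fix a large $c$. The basic functions are non-negative, so $|\nu|^{n/2+c}\Phi$ and all its invariant derivatives are integrable on $G(\bA)$. Hence $\Sigma$ converges absolutely and locally uniformly. The spectral decomposition of $L^2(G(F)\backslash G(\bA))$ gives $\Sigma=\Sigma_{\rm cusp}+\Sigma_{\rm char}+\Sigma_{\rm cont}$, with
\begin{gather*}
\Sigma_{\rm cusp}=\sum_\pi\int_{\re s=c}J(\pi_s)\frac{ds}{2\pi\sqrt{-1}},\qquad
\Sigma_{\rm char}=\kappa\int_{(c)}J(\lambda)\,d\lambda,\\
\Sigma_{\rm cont}=\frac12\int_{(0)}\int_{(c)}J(\eta,\omega)\,d\omega\,d\eta .
\end{gather*}
Here $\pi$ runs over the infinite-dimensional summands of an orthogonal decomposition of the cusp forms which are invariant under the central subgroup $\bR_{>0}$. If $B$ is not split, $\Sigma_{\rm cont}$ and $\Sigma_1$ are zero, and $\kappa$ is the constant for which the formula for $\Sigma_{\rm char}$ holds.

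We record the estimates which justify this expansion and the contour shifts below. All are locally uniform in $(g,h)$ and apply to derivatives as well. On $\re s=c$, the integrability of the derivatives of $\Phi$ shows that $J(\pi_s)$ decreases rapidly in $s$ and in the infinitesimal character of $\pi$. So the sum over $\pi$ converges, by the polynomial bound in Weyl's law.

For a given $\Phi$, only Hecke characters of bounded conductor occur. For these, in vertical strips and away from the pole, the finite part of $\Lambda(\eta)$ grows polynomially in the archimedean parameters of $\eta$. So does its inverse for $\re\eta\ge1$. Writing $\varphi$ as a Godement section gives the same bound for $E(\varphi,\chi)$ when $\re\eta\ge0$. By (S3), $J(\lambda)$ therefore decreases rapidly in vertical strips, away from its poles. The same holds for $J(\chi)$ and its residues in $\omega$ when $\re\eta=0$.

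\subsection{The cuspidal terms}
By \cite{LL}, each $\pi$ occurs in the restriction of some $\tau\otimes\omega$ as in Definition \ref{hyp}. Then $J(\pi_s)(\Phi)$ is $\Lambda(\pi_s)$ times an entire function, which is linear in each $Z^\natural(\Phi_v,\pi_{v,s})$. So $J(\pi_s)$ has at most $2n+2$ poles $s_j$, counted with multiplicity, and they lie on $\re s=0$ and $\re s=1$.

By \eqref{dual}, the decay on $\re s=c$ also holds on $\re s=1-c$. Apply the Phragm\'en--Lindel\"of principle to
\[
(s+2c)^2J(\pi_s)\prod_j\frac{s-s_j}{s-s_j+2c}.
\]
Each factor of the product has absolute value at most $1$ in the strip, and at least $1/(4c+1)$ on $\re s=1/2$. Hence the sum over $\pi$ of the integrals on $\re s=1/2$ converges absolutely. It is self-dual by \eqref{dual}. It follows that
\[
X_{\rm cusp}=\sum_\pi\ \sum_{\re s_0=0}\ \Res_{s=s_0}J(\pi_s)
\]
converges, as a difference of two such sums. The residues on $\re s=1$ add up to $-\hat X_{\rm cusp}$. Therefore
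\begin{equation}\label{cusp}
\Sigma_{\rm cusp}\equiv X_{\rm cusp}.
\end{equation}

\begin{lemma}\label{cusporigin}
$X_{\rm cusp}$ is supported at the origin.
\end{lemma}

\begin{proof}
Suppose that $\Lambda(\pi_s)$ has a pole at $s_0$ with $\re s_0=0$. Its order is at most the dimension of the space $V_0$ of $W_F$-invariants in $\Sym^n\sigma\otimes\omega\ab^{s_0}$. If $0\ne v^n\in V_0$, the line $\bC v$ would be stable under $\sigma$, which is irreducible. So Proposition \ref{git} applies to $V_0$ at every place, and the pole disappears as soon as one $\Phi_v$ vanishes near $0$.
\end{proof}

Condition $\mathrm L(B,n)$ will not be used again.

\subsection{The characters}
Let $\chi=(\ab,\omega)$ and $\lambda=\omega\ab^{n/2}$. Then $Z(\Phi_v,\lambda_v\circ\nu)/L(\chi_v)$ is entire for every $v$. If $B_v$ is split, this is because $\lambda_v\circ\nu$ is a quotient of $I(\chi_v)$. Otherwise $L(\lambda_v\circ\nu)=L(D(\chi_v))$, and we use Lemma \ref{steinberg}. So the poles of $J(\lambda)$ are among those of $\prod_i\Lambda(\omega\ab^i)$. Put
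\[
z_i=\kappa\Res_{\omega=\ab^{-i}}J(\lambda),\qquad-1\le i\le n .
\]
The poles for $i=-1$ and $i=n$ are at most simple, and the others are at most double. By \eqref{dual}, $\hat z_i=-z_{n-1-i}$, and $\hat\Sigma_{\rm char}$ is given by the same integral over $\re\lambda=1-c$. Hence
\begin{equation}\label{char}
\Sigma_{\rm char}\equiv\tfrac12(\Sigma_{\rm char}-\hat\Sigma_{\rm char})\equiv z_n+\frac12\sum_{i=0}^{n-1}z_i .
\end{equation}
By Lemma \ref{away}(b), $z_n$ is supported at the origin.

If $B$ is not split, it is ramified at two places at least. By Lemma \ref{steinberg}, each of them contributes a zero at $\omega=\ab^{-i}$ for $0\le i<n$. So $z_i=0$ for these $i$, and Theorem \ref{main} holds with
\begin{equation}\label{epsdiv}
\varepsilon_0=-X_{\rm cusp}-z_n .
\end{equation}
From now on $B$ is split.

\subsection{The continuous spectrum}
Let $R_i(\eta)$ and $R_i'(\eta)$ be the residues of $J(\eta,\omega)$ in $\omega$ at $\theta_i=1$ and at $\theta_i=\ab$, respectively. They are meromorphic in $\eta$. From $J(w\chi)=J(\chi)$ and \eqref{dual},
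\begin{equation}\label{sym}
R_i(\eta^{-1})=R_{n-i}(\eta),\qquad R_i'(\eta)=-\hat R_{n-i}(\eta).
\end{equation}
By Lemma \ref{away}(a), \emph{for $0<i<n$ all values, residues and integrals of $R_i$ are supported at the origin.}

On $\re\eta=0$ these functions can have poles only where $\eta^j=1$ for some $1\le j\le n$. For a given $\Phi$, finitely many such points occur. Let $\pv$ be the mean of the two integrals over $\re\eta=0$ which pass to the right and to the left of these points. Move $\omega$ to $\re\omega=1/2$ in $\Sigma_{\rm cont}$. The remaining double integral is self-dual, so by \eqref{sym}
\begin{equation}\label{cont}
\Sigma_{\rm cont}\equiv\frac12\sum_{i=0}^n\pv R_i'\equiv\pv R_0+\frac12\sum_{0<i<n}\pv R_i .
\end{equation}

The same functions account for the double poles of the trivial representation.

\begin{lemma}\label{double}
For $0\le i<n$ we have $z_i=\Res_{\eta=\ab}\,(R_i+R'_{i+1})$.
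\end{lemma}

\begin{proof}
Take $\Phi$ factorizable and use the coordinates $u,e$ of Lemma \ref{Y}(b), so that $\theta_{i+1}=\ab^{1+u+e}$. The scalar factor in \eqref{JY} is $e/(u(u+e))$ times a holomorphic function. Write $Y_v=Y_v'+(u/e)Y_v''$, with $Y_v''=0$ for almost all $v$, and expand the tensor product. By \eqref{resE}, $\bE$ has at most a double pole along $e=0$, and it has no pole on a tensor which contains a factor $Y_v''$. Thus
\[
J(\chi)(\Phi)=\frac{h(u,e)}{ue(u+e)}+\sum_{l\ge1}\Bigl(\frac ue\Bigr)^{l-1}\frac{h_l(u,e)}{u+e},
\]
where the sum is finite and $h$ and the $h_l$ are holomorphic. The terms with $l\ge1$ contribute $(-1)^{l-1}h_l(-e,e)$ to $R_i+R_{i+1}'$, which has no residue. The first term contributes $(h(0,e)-h(-e,e))/e^2$, whose residue is $\partial_uh(0,0)$.

It remains to show that $h(u,0)/u^2=\kappa J(\lambda)(\Phi)$. The left side is the residue along $e=0$ of the term which comes from $\bigotimes Y_v'$. By \eqref{resE} this depends only on the mean of $\bigotimes Y_v'$ over $K^1\times K^1$, and $Y_v'$ has the same mean as $Y_v$. If $\mathbf 1$ is the constant function on $K^1$, the residue is therefore
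\[
\kappa^2\,|\nu(g^{-1}h)|^{1/2}\lambda(\nu(gh^{-1}))\,\lim_{e\to0}\frac1e\int_{K^1}\bigl(Z(\Phi,\chi)A(\chi)^{-1}\mathbf 1\bigr)(k)\,dk .
\]
Now $e^{-1}A(\chi)^{-1}\mathbf 1$ tends to $\kappa^{-1}\mathbf 1$. At $e=0$, integration over $K^1$ is the quotient map $I(\chi)\to\lambda\circ\nu$. So the limit is $\kappa^{-1}Z(\Phi,\lambda\circ\nu)$, as required.
\end{proof}

By Lemma \ref{double} and \eqref{sym}, the congruence \eqref{char} becomes
\begin{equation}\label{char2}
\Sigma_{\rm char}\equiv z_n+\sum_{i=0}^{n-1}\Res_{\eta=\ab}R_i .
\end{equation}

\subsection{The matrices of rank one}
The terms of \eqref{cont} and \eqref{char2} which are not yet known to be supported at the origin are those with $R_0$. On $\theta_0=1$ we have $\theta_1=\eta$, so the denominator of \eqref{JY} cancels. With $r_0=\Res_{\omega=1}\Lambda(\omega)$,
\begin{equation}\label{R0}
R_0(\eta)(\Phi)=r_0\,\Lambda(\eta\ab)\prod_{i=2}^n\Lambda(\eta^i)\cdot\bE\Bigl(\bigotimes_vY(\Phi_v,(\eta_v,1))\Bigr).
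\end{equation}
By Lemma \ref{Y}(a), the poles of $R_0$ with $\re\eta>0$ lie at $\eta=\ab$ and at the solutions of $\eta^i=\ab$ for $2\le i\le n$. For a given $\Phi$ there are finitely many. Away from its poles, $R_0$ decreases rapidly in $0\le\re\eta\le c$. This follows from the estimates of Section 5.2, together with (S3), Stirling's formula and the rationality of $A^\natural$.

\begin{lemma}\label{rankone}
$\Sigma_1$ converges absolutely, and $\Sigma_1=-\int_{(c)}R_0(\eta)\,d\eta$.
\end{lemma}

\begin{proof}
Define $\beta_\eta$ by the adelic version of \eqref{beta}. By \eqref{betaY}, almost all of its local factors are given at the identity by $L(\eta_v\ab)\prod_{i\ge2}L(\eta_v^i)$. So the integral, and its Eisenstein series in both variables, converge absolutely for large $\re\eta$.

By Tate's thesis, the global integral $\int\phi\,\omega\,d^\times a$ has residue $-\phi(0)$ at $\omega=1$; that is, $r_0\prod_vc_{F_v}=-1$. By Lemma \ref{toric} and \eqref{radon}, the residue of $Z(\Phi,\chi)$ at $\omega=1$ is therefore $-(1\otimes A)\beta_\eta$. The functional equation of $E$ gives $R_0(\eta)(\Phi)=-\bE(\beta_\eta)$.

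Let $P$ be the upper triangular subgroup of $G$. Mellin inversion turns $\int_{(c)}\bE(\beta_\eta)\,d\eta$ into
\[
|\nu(g^{-1}h)|^{(n+1)/2}\sum_{\delta,\delta'\in P(F)\backslash G(F)}\ \sum_{\xi\in F^\times}\Phi(g^{-1}\delta^{-1}\,\xi e_{12}\,\delta'h).
\]
Every rational matrix of rank one occurs here exactly once.
\end{proof}

Moving the contour to $\re\eta=0$, we get
\begin{equation}\label{one}
\Sigma_1=-\pv R_0-\Res_{\eta=\ab}R_0-\frac12\sum_{\re\eta_0=0}\Res_{\eta_0}R_0-\sum_{i=2}^n\ \sum_{\eta_0^i=\ab}\Res_{\eta_0}R_0 .
\end{equation}
The first two terms cancel those in \eqref{cont} and \eqref{char2}. The next lemma deals with the others.

\begin{lemma}\label{points}
Let $X=\Res_{\eta_0}R_0$.
\begin{enumerate}
\item[(a)] If $\re\eta_0=0$, then $X$ is supported at the origin.
\item[(b)] If $\eta_0^i=\ab$ with $2\le i<n$, then $\hat X$ is supported at the origin.
\item[(c)] If $\eta_0^n=\ab$, then $X$ is self-dual.
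\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\Phi_v$ vanishes near $0$, the local integral \eqref{beta} is entire. By \eqref{betaY}, $Y(\Phi_v,(\eta_v,1))$ is then divisible by $\prod_{i\ge2}L(\eta_v^i)^{-1}$. This cancels the poles of $\prod_{i\ge2}\Lambda(\eta^i)$ on $\re\eta=0$ in \eqref{R0}. The pole of $\Lambda(\eta\ab)$ at $\eta=1$ is cancelled by the zero of the Eisenstein series.

(b) Let $\chi=(\eta_0,1)$. Since $0<\re\eta_0<1$, the operators $A^\natural(\chi_v)$ are invertible and $\bE$ is holomorphic at $\chi$. The pole of \eqref{R0} is at most simple, so $X(\hPhi)$ is linear in each of the values $Z^\natural(\hPhi_v,\chi_v)$. By \eqref{fe}, this value is a multiple of the transpose of $Z^\natural(\Phi_v,\chi_v^*)$. For $\chi^*$ we have $\theta_i=1$, and Lemma \ref{away}(a) applies.

(c) Put $\theta_0=\ab^u$ and $\eta=\eta_0\ab^e$, so that $\theta_n=\ab^{1+u+ne}$. By \eqref{JY},
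\[
J(\chi)(\Phi)=\frac{Q\,h(u,e)}{u(u+ne)},\qquad Q=\Lambda(\eta)^{-1}\prod_{0<j<n}\Lambda(\theta_j),
\]
with $h$ holomorphic. On the line $u=0$ we have $\theta_1=\eta$, and on the line $u=-ne$ we have $\theta_{n-1}=\eta^{-1}\ab$. So $Q$ restricts to a holomorphic function on each line.

We claim that these two functions agree at $e=0$. This is clear if $\Lambda(\eta_0)\ne0$. If $\Lambda(\eta_0)=0$ and $n\ge3$, both vanish, because $\Lambda(\theta_1)$ and $\Lambda(\theta_{n-1})$ are distinct factors with a zero there and only one of them is cancelled. If $n=2$, both equal $1$, because the root number of the quadratic or trivial character $\eta_0\ab^{-1/2}$ is $1$.

It follows that $\Res_{\eta_0}R_0=-\Res_{\eta_0}R_n'$. By \eqref{sym}, the right side is $\hat X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Add \eqref{cusp}, \eqref{cont}, \eqref{char2} and \eqref{one}, and use Lemma \ref{points}(c). We obtain $\Sigma+\Sigma_1\equiv-\varepsilon_0$, where
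\begin{equation}\label{eps}
\begin{aligned}
\varepsilon_0={}&-X_{\rm cusp}-z_n-\sum_{0<i<n}\Bigl(\frac12\,\pv R_i+\Res_{\eta=\ab}R_i\Bigr)\\
&+\frac12\sum_{\re\eta_0=0}\Res_{\eta_0}R_0-\sum_{1<i<n}\ \sum_{\eta_0^i=\ab}\Res_{\eta_0}\hat R_0 .
\end{aligned}
\end{equation}
If $B$ is not split only the first two terms are present, as in \eqref{epsdiv}. Each term is supported at the origin, by Lemmas \ref{cusporigin}, \ref{away} and \ref{points}. Thus $\Sigma+\Sigma_1+\varepsilon_0$ is self-dual, which is the assertion of the theorem.
\end{proof}

\begin{corollary}\label{BK}
Assume $\mathrm L(B,n)$ and put $\varepsilon(\Phi)=\Theta_\Phi(1,1)$. Then $\varepsilon(\Phi)=\varepsilon(\hPhi)$. If some factor $\Phi_v$ lies in $C_c^\infty(G(F_v))$, then $\varepsilon(\Phi)=\sum_{\gamma\in G(F)}\Phi(\gamma)$. If $\Phi$ vanishes near every point of $M(F)$ in $M(\bA)$, then $\varepsilon(\Phi)=0$.
\end{corollary}

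\begin{proof}
Only the last assertion needs an argument. If $\Phi$ vanishes near $\gamma$, then for a large finite set $S$ of places its $S$-component vanishes near $\gamma$. For $\gamma\ne0$ this gives $\Phi(\gamma)=0$. For $\gamma=0$ it says that $\Phi_S$ is killed by the tensor product of the maps which take germs at $0$. So $\Phi_S$ is a sum of tensors in which one factor vanishes near $0$, and $\varepsilon_0(\Phi)=0$.
\end{proof}

\section{The cases of definite algebras and of small symmetric powers}

\begin{theorem}\label{uncond}
The conclusions of Theorem \ref{main} and Corollary \ref{BK} hold without any hypothesis in the following cases:
\begin{enumerate}
\item[(a)] $F$ is totally real, $B$ is totally definite, and $n\ge2$ is arbitrary;
\item[(b)] $F$ and $B$ are arbitrary, and $n=2,3,4$.
\end{enumerate}
\end{theorem}

\begin{proof}
We verify $\mathrm L(B,n)$. By \cite{GoJ}, the standard $L$-function of a cuspidal representation of $GL_m(\bA)$, $m\ge2$, is entire of finite order and satisfies its functional equation.

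(a) The archimedean components of $\tau$ are square integrable modulo the center. If $\tau$ has no complex multiplication, Newton and Thorne \cite[Theorem A]{NT} give a cuspidal representation of $GL_{n+1}(\bA)$ whose parameter at every place is $\Sym^n$ of that of $\tau$. Otherwise $\tau$ corresponds to $\sigma=\Ind\xi$, for a Hecke character $\xi$ of a quadratic extension. Then $\Sym^n\sigma\otimes\omega$ is a sum of characters and of irreducible representations induced from characters, and Hecke's theory applies.

(b) By \cite{GJ78,KS1,Kim}, $\Sym^n\tau$ is an isobaric automorphic representation with the correct parameter at every place. It is cuspidal unless $\tau$ corresponds to a representation $\sigma$ of $W_F$ of dihedral, tetrahedral or octahedral type \cite{KS1,KS2}. In those cases its cuspidal summands are unitary. Comparing the poles of the twisted $L$-functions on $\re s=1$ shows that its summands of degree one are the one-dimensional constituents of $\Sym^n\sigma$.
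\end{proof}

\begin{example}
Let $B$ be totally definite and let $n$ be odd, so that $G\cong B^\times$. If $\sigma=\Ind\xi$ as above, then $\xi$ divided by its conjugate has infinite order, since $\tau_\infty$ is square integrable. So $\Sym^n\sigma$ contains no character, and $X_{\rm cusp}=0$. By \eqref{epsdiv}, the boundary term is the single Euler product
\[
\Phi(0):=-\kappa\Res_{s=0}\int_{G(\bA)}\Phi(g)|\nu(g)|^s\,dg ,
\]
which depends only on the germs of the $\Phi_v$ at the origin. With this value at the singular point, the formula reads
\[
\sum_{\gamma\in M(F)}\Phi(\gamma)=\sum_{\gamma\in M(F)}\hPhi(\gamma),
\]
exactly as for $n=1$. For even $n$ one adds the residues which come from the forms with complex multiplication, of which finitely many occur for a given $\Phi$.
\end{example}

\end{document}
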